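\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S^2}
\def\LL{\mathcal L}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\sR{\mathsf R}
\def\sI{\mathsf I}
\def\eps{\varepsilon}
\def\es{\varepsilon_\star}
\def\e{\mathrm e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Flux}{Flux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Infinitely many band gaps for smooth three-dimensional metallo-dielectric
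photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a three-dimensional photonic crystal with $C^\infty$ data whose Maxwell
operator has infinitely many complete band gaps, so that the Bethe-Sommerfeld property
fails. The crystal is an isotropic non-magnetic dielectric filling a connected triply
periodic domain with perfectly conducting boundary. The gaps are opened by
perturbations of the permittivity which are arbitrarily small in $C^\infty$ and which
turn gradient-index lenses into resonant mirrors.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

We consider an electromagnetic field $(E,H)$ in a three-dimensional photonic crystal
made of a dielectric and a perfect conductor. We suppose that (i) the dielectric fills
a connected open set $\Omega\subset\R^3$ which is invariant under a lattice of rank
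three; (ii) it is isotropic and lossless, with a periodic scalar permittivity
$\eps>0$; (iii) its magnetic permeability is equal to $1$. The Maxwell equations then
take the Schr\"odinger form
\begin{equation}\label{eq_Maxwell}
i\partial_t\begin{pmatrix}E\\H\end{pmatrix}=M\begin{pmatrix}E\\H\end{pmatrix},
\qquad
M:=\begin{pmatrix}\eps^{-1}&0\\0&1\end{pmatrix}
\begin{pmatrix}0&i\curl\\-i\curl&0\end{pmatrix},
\end{equation}
and the tangential part of $E$ vanishes on $\partial\Omega$. The spectrum of $M$ is a
union of bands. The intervals between them are the \emph{complete gaps}, in which no
wave propagates, whatever its direction or polarisation.

The band structure is the starting point of the scattering theory of such media. For
two one-dimensional crystals coupled by a junction, De Nittis, Moscolari, Richard and
Tiedra de Aldecoa \cite{DMRT} proved that the essential spectrum is the union of the
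bands of the two crystals, and that the wave operators are complete on these bands. A
one-dimensional crystal typically has infinitely many gaps, so scattering channels keep
opening and closing up to arbitrarily high frequencies. In higher dimension one expects
the opposite: all high bands should overlap, leaving finitely many gaps. This is the
\emph{Bethe-Sommerfeld property}. It was conjectured for photonic crystals by Kuchment
\cite[Conj.~7.8]{Kuc01}, see also \cite[Sec.~6.1.3]{Kuc16}. Our main result (Theorem
\ref{thm_main}) is the following.

\begin{quote}
\emph{There exist a connected triply periodic domain $\Omega\subset\R^3$ with
$C^\infty$ boundary and a periodic scalar permittivity
$\eps\in C^\infty(\overline\Omega)$, $\eps\ge1$, for which $M$ has infinitely many
complete gaps.}
\end{quote}

The conductor can occupy an arbitrarily small fraction of the volume, but our proof
needs it. We do not settle the case of a smooth dielectric filling all of $\R^3$ (see
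Remark \ref{rem_final}).

The Bethe-Sommerfeld property holds for Schr\"odinger operators with smooth periodic
electric \cite{Par08} and magnetic \cite{PS10} potentials in every dimension $\ge2$.
These proofs use that the principal part has constant coefficients. For photonic
crystals, Vorobets \cite{Vor} treated planar media with a separable permittivity. In
the other direction, gaps have been opened by high contrast \cite{FK96,Fil03}, and any
finite number of gaps can be obtained with thin necks or small traps
\cite{Pos03,KK}. These constructions only give information on a bounded range of
frequencies for each fixed medium.

The closest work to ours is that of Ammari, Gao and Qiu \cite{AGQ}. They construct
planar media with infinitely many gaps by inserting, one after the other, thin layers
which isolate the period cells from each other, and they announce a three-dimensional
version. Their layers oscillate with fixed contrast on smaller and smaller scales, so
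the limiting coefficients are only bounded and measurable, and they conjecture that
continuity of the coefficients restores the Bethe-Sommerfeld property in the whole
space. We also proceed by induction and by isolating the cells. But for a fixed smooth
medium this has to be done against geometric optics. Rays cross the crystal, about
$\omega^2$ modes of frequency $\omega$ pass from each cell to the next, and structures
of the size of a wavelength can only have amplitude $O(\omega^{-\infty})$.

We overcome this by resonance. A weakly coupled resonator can reflect a wave totally,
as is known rigorously for a single open channel \cite{ST12,CN18}. We need this effect
in about $\omega^2$ channels at the same frequency. The resonators are the modes of a
lens of Demkov-Ostrovsky type \cite{DO72}, whose eigenvalues have multiplicity of order
$\omega^2$. A weak grating couples these modes to the waves that we want to stop. The
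grating also detunes them, and this would destroy the reflection. The detuning vanishes
at first order by parity. We cancel it at second order with a cloud of tiny grains, in
the spirit of small-amplitude homogenisation \cite{Tar90}. The main technical point is
that \emph{scalar} grains suffice, although their second-order effects can only be
combined with positive weights.

The paper is organised as follows. In Section \ref{sec_model}, we define the crystal,
show that a gap opens if Bloch waves carry almost no energy flux (Proposition
\ref{prop_flux}), and compute the spectrum of the lens (Lemma \ref{lem_lens}). In
Section \ref{sec_mirror}, we construct the grating (Lemma \ref{lem_grating}) and the
grains (Proposition \ref{prop_corrector}), and prove that together they form a mirror
(Theorem \ref{thm_mirror}). In Section \ref{sec_gaps}, we deduce that every large
frequency can be put in a gap by a small smooth perturbation (Theorem \ref{thm_step}),
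and we conclude by induction.

\section{Model}\label{sec_model}

\subsection{The crystal}

Fix $p\ge200$ and $p_0\in(0,1)$. The \emph{chamber} is the cube $(p_0,p-p_0)^3$,
smoothly rounded off within distance $1$ of its edges. We translate it by $p\Z^3$ and
join each pair of facing sides by a \emph{neck}, that is, a solid of revolution of
radius at most $1/100$ about the line through their centres, attached smoothly. The
result is a connected periodic domain $\Omega$ with $C^\infty$ boundary.

At the centre of each of the six sides of the chamber we use Cartesian coordinates with
the $x_3$-axis along the inner normal, and we write $r:=|x|$ and $\widehat x:=x/r$. The
six half-shells $\{1/50<r<50,\ x_3>0\}$ are called \emph{lenses}. They are disjoint,
and their flat faces lie in $\partial\Omega$. A \emph{junction} is a neck together with
the two half-balls $\{r\le1\}$ at its ends. Finally, we set
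$$
\es(r):=\frac{4r^2}{(1+r^4)^2}=\frac1{r^2\cosh^2(2\log r)}.
$$

\begin{Definition}[Admissible permittivity]\label{def_adm}
A periodic function $\eps\in C^\infty\big(\overline\Omega,(0,\infty)\big)$ is
admissible if
\begin{enumerate}
\item[(a)] there exist $\rho\in(30,40]$ and $c_1,\dots,c_6>0$ such that
$\eps=c_j^2\es$ on the part $\{1/\rho\le r\le\rho\}$ of the $j$-th lens,
\item[(b)] in each junction, $\eps$ is invariant under the half-turn about the axis of
the neck.
\end{enumerate}
\end{Definition}

Admissible permittivities clearly exist, and they can be taken $\ge2$. For any smooth
periodic $\eps>0$, the operator $M=M_\eps$ of \eqref{eq_Maxwell} is self-adjoint in
$L^2(\Omega,\eps\,\mathrm dx;\C^3)\oplus L^2(\Omega;\C^3)$ on the domain
$H_0(\curl)\oplus H(\curl)$.

\subsection{Fibering and energy flux}

Let $\Omega_\sharp:=\Omega/p\Z^3$. The Bloch-Floquet transform decomposes $M_\eps$ into
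operators $M_\eps(k)$ on $\Omega_\sharp$, obtained by replacing $\curl$ with
$\curl+\,ik\times$. We use the following standard facts (see \cite{Kuc01,BS87}). The
domain of $M_\eps(k)$ does not depend on $k$, its nonzero spectrum is discrete, and
$\sigma(M_\eps)=\bigcup_{|k|\le1}\sigma\big(M_\eps(k)\big)$. Moreover, $M_\eps(0)$ has
$O(\omega^3)$ eigenvalues in $(0,\omega]$, uniformly for $\eps$ between two positive
constants.

The next result is an averaging argument of Wegner type.

\begin{Proposition}[Small flux opens a gap]\label{prop_flux}
Let $\eps_\theta:=\eps+\theta b$, $\theta\in[0,1]$, with $\eps$ and $b$ smooth and
periodic, $b\ge0$ and $b\ne0$. Suppose that for all $k$ and $\theta$, each
$(E,H)\in\ker\big(M_{\eps_\theta}(k)-\omega\big)$ satisfies
\begin{equation}\label{eq_small_flux}
\Big|\int_{\Omega_\sharp}\re(E\times\overline H)\Big|
\le\omega^{-4}\int_{\Omega_\sharp}b\,|E|^2.
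\end{equation}
If $\omega$ exceeds a constant depending only on $\Omega$ and on positive upper and
lower bounds for $\eps_\theta$, then $\omega\notin\sigma(M_{\eps_\theta})$ for some
$\theta\in[0,1]$.
\end{Proposition}

\begin{proof}
The set $\Sigma:=\{(k,\theta)\mid\omega\in\sigma(M_{\eps_\theta}(k))\}$ is closed.
Along a line through a point of $\Sigma$ with direction $(\dot k,\dot\theta)$,
Rellich's theorem \cite[Ch.~VII]{Kat95} provides analytic branches of eigenvalues
issued from $\omega$. Their derivatives are
$$
2\dot k\cdot\int_{\Omega_\sharp}\re(E\times\overline H)
-\omega\,\dot\theta\int_{\Omega_\sharp}b\,|E|^2,
$$
with $(E,H)$ normalised eigenvectors. The last integral is positive, by unique
continuation for the system
$\Delta E+\nabla(E\cdot\nabla\log\eps_\theta)+\omega^2\eps_\theta E=0$ satisfied by
Bloch waves. So if $|\dot k|\le1$, all the derivatives are negative for
$\dot\theta=\omega^{-4}$ and positive for $\dot\theta=-\omega^{-4}$.

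Taking $\dot k=0$, we see that each ordered positive eigenvalue of
$M_{\eps_\theta}(0)$ takes the value $\omega$ at most once. Thus
$\Theta:=\{\theta\mid(0,\theta)\in\Sigma\}$ has $O(\omega^3)$ elements.

Taking $|\dot k|=1$ and using the intermediate value theorem, we see that if
$(k,\theta)\in\Sigma$ with $0<\theta<1$, then for all small $\delta>0$ there is
$(k+\delta\dot k,\theta')\in\Sigma$ with $|\theta'-\theta|\le\omega^{-4}\delta$. Since
$\Sigma$ is closed, we can continue in this way along the segment from $k$ to $0$. So
if $(k,\theta)\in\Sigma$ with $|k|\le1$ and $\theta\in[1/4,3/4]$, then
$\dist(\theta,\Theta)\le\omega^{-4}$. These $\theta$ form a set of measure
$O(\omega^{-1})$, which cannot cover $[1/4,3/4]$.
\end{proof}

\subsection{The lens}\label{sec_lens}

We now study the permittivity $\es$ on the whole of $\R^3\setminus\{0\}$. Let $\X$ be
the completion of $C^\infty_{\rm c}(\R^3\setminus\{0\},\C^3)$ for the norm
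$\|E\|_\X^2:=\int|\curl E|^2+\es|E|^2$. We write $\|\cdot\|_*$ for the norm of the dual
space $\X^*$, and $\langle f,E\rangle=\int f\cdot E$ for the \emph{bilinear} pairing.
For $N\in\N$, we set
$$
\omega_N:=\big((N+\tfrac32)^2-1\big)^{1/2},
\qquad\LL:=\curl\curl-\,\omega_N^2\,\es:\X\to\X^*.
$$
Until the end of Section \ref{sec_mirror}, we write $\omega$ for $\omega_N$.

Let $X_{lm}$ be the normalised fields $\widehat x\times\nabla Y_{lm}$ on $\Sph$, with
$Y_{lm}$ real spherical harmonics and $l\ge1$, and let $\lambda:=l(l+1)$. We call $l$
the \emph{degree} of $X_{lm}$ and of $\widehat x\times X_{lm}$. Solutions of $\LL E=0$
in a shell split into TE multipoles, for which $E=r^{-1}y(r)X_{lm}$, and TM multipoles,
for which $\curl E=r^{-1}y(r)X_{lm}$. Let $e(r)$ and $h(r)$ be the coefficients of the
tangential parts of $rE$ and $r\curl E$. Up to signs,
\begin{equation}\label{eq_ODE}
\begin{aligned}
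&\text{TE:}&y''&=(\lambda r^{-2}-\omega^2\es)\,y,&(e,h)&=(y,y'),\\
&\text{TM:}&\es(y'/\es)'&=(\lambda r^{-2}-\omega^2\es)\,y,
&(e,h)&=\big(y'/(\omega^2\es),y\big).
\end{aligned}
\end{equation}
The quantity $\Flux(E):=\im\int_{|x|=r}(E\times\overline{\curl E})\cdot\widehat x$ does
not depend on $r$, and it is the sum of the terms $\pm\im(e\overline h)$ over all
multipoles. For large $N$, we have
\begin{equation}\label{eq_forbidden}
\lambda r^{-2}\ge4\omega^2\es\quad\text{if $l>N/50$ and $r\ge15$.}
\end{equation}

Let $R$ be the reflection in the plane $x_3=0$, and set $(\sR E)(x):=RE(Rx)$ and
$(\sI E)(x):=-E(-x)$. The fields with $\sR E=-E$ correspond to a perfect conductor on
this plane. We say that a field is \emph{of type $\flat$} if
$$
\sR E=-E\quad\text{and}\quad\sI E=(-1)^NE.
$$

\begin{Lemma}[Spectrum of the lens]\label{lem_lens}
\begin{enumerate}
\item[(a)] The space $\Q:=\ker\LL$ is spanned by one real TE multipole for each $(l,m)$
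with $1\le l\le N$ and $l\equiv N\pmod2$. In particular, $\sI=(-1)^{N+1}$ on $\Q$.
\item[(b)] The reduced resolvent $G:\X^*\to\X$ has norm $O(\omega^2)$. It is real and
symmetric, commutes with $\mathrm O(3)$, and satisfies $E-G\LL E\in\Q$ and
$f-\LL Gf\in\es\Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T$ be the closed operator $\curl$ from $\X\subset L^2(\es\,\mathrm dx)$ to $L^2$.
The nonzero spectrum of $T^*T$ consists of its spectrum on the fields $r^{-1}yX_{lm}$
(TE) and of the spectrum of $TT^*$ on the same fields (TM). Set $\tau:=\log r$, and
write $y=r^{1/2}w(\tau)$ in the first case and $y=(r\es)^{1/2}w(\tau)$ in the second.
In both cases the form domain becomes $H^1(\R)$, which is compactly embedded in
$L^2\big(\cosh^{-2}(2\tau)\,\mathrm d\tau\big)$, and the eigenvalue equation becomes
$$
-w''+Vw=\Lambda\cosh^{-2}(2\tau)\,w,\qquad
V=\begin{cases}
(l+\frac12)^2&\text{(TE),}\\
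(l+\frac12)^2+4+2\tanh(2\tau)&\text{(TM).}
\end{cases}
$$
This is the Rosen-Morse equation \cite{RM32}. Its eigenvalues are
$\Lambda=(\kappa+2j+1)^2-1$ with $j=0,1,\dots$, where $\kappa$ is the mean of the two
numbers $V(\pm\infty)^{1/2}$. In the TE case $\kappa=l+\frac12$, so $\Lambda=\omega^2$
exactly when $l+2j=N$. In the TM case $\kappa=l+\frac12+\delta_l$ with
$(l+2)^{-1}\le\delta_l\le\delta_1<0.97$. So $\omega^2$ is not a TM eigenvalue, and its
distance to the rest of $\sigma(T^*T)$ is bounded from below uniformly in $N$. Both
claims follow, since $\sI=(-1)^{l+1}$ on TE multipoles of degree $l$.
\end{proof}

Each $\psi\in\Q$ satisfies, in Cartesian components,
\begin{equation}\label{eq_TE}
(\Delta+\omega^2\es)\psi=0,\qquad\dv\psi=0,\qquad x\cdot\psi=0.
\end{equation}
We set $\Q_0:=\{\psi\in\Q\mid\sR\psi=-\psi\}$, and we denote by $\Q_1$ the subspace of
$\Q_0$ of degrees $l\ge N/4$.

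\section{Resonant mirror}\label{sec_mirror}

In this section, we fix $30<a_-<a_+<40$ and $A\in\N$. All statements hold for $N$ large
enough, depending on these data. The letter $C$ denotes absolute constants, in
particular independent of $A$, and $c$ denotes positive constants depending on $a_\pm$.

We use the parameters
\begin{equation}\label{eq_parameters}
n:=\lfloor\omega^{1/(4C_0)}\rfloor,\qquad d:=\exp(-n^{C_0}),\qquad t:=d^{20n}.
\end{equation}
They will be an order of differentiation, the size of the grains and the strength of
the grating. The letter $K$ denotes quantities of the form $\exp(n^C)$ with $C$
independent of $C_0$. Only finitely many of them occur, and the absolute constant
$C_0\ge2$ is chosen larger than all the corresponding exponents. Thus
$$
\omega^{Cn}\le K\le d^{-1/100},\qquad d=O(\omega^{-\infty}),\qquad
t\ge\e^{-\sqrt\omega}.
$$

\subsection{Grating}

We first choose the radius $a$ of the mirror.

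\begin{Lemma}\label{lem_radius}
There exists $a\in\big(a_-,\frac13(2a_-+a_+)\big)$ such that
$|h(a)|\le\omega^{10}|e(a)|$ for each multipole of degree $l\le N/50$ which solves
$\LL E=0$ in $\{0<r<a\}$ and has finite $\X$-norm there.
\end{Lemma}

\begin{proof}
For each degree and polarisation, the radial function is a multiple of the real
solution of \eqref{eq_ODE} for which $w$ decays as $\tau\to-\infty$. On $[30,40]$, the
quotient $q:=e/h$ satisfies $q'=\alpha+O(\omega^2)q^2$, with $\alpha=1$ or
$\alpha=\lambda/(\omega^2r^2\es)-1$. After removing an interval of length
$O(\omega^{-2})$, we are left with at most two intervals on which
$|\alpha|\ge\omega^{-2}$. On each of them, $q$ crosses $[-\omega^{-10},\omega^{-10}]$
always in the same direction, over a length $O(\omega^{-8})$. There are $O(\omega^2)$
crossings, since $(\arctan q)'=O(\omega^2)$. Summing over $l$, we find that the
excluded radii have measure $O(\omega^{-1})$.
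\end{proof}

We set $a':=\frac13(a_-+2a_+)$ and equip $\Q$ with the norm
$|\psi|:=\|\psi\|_{L^2(a<r<a_+)}$. We write $\gamma E$ for the tangential part of $rE$
at $r=a$, seen as a field on $\Sph$, and $(\cdot,\cdot)$ for the bilinear pairing on
$\Sph$.

\begin{Lemma}[Resonant modes]\label{lem_modes}
\begin{enumerate}
\item[(a)] If $\psi\in\Q$, then
$|\partial^\alpha\psi(x)|\le\alpha!\,\omega^{C(|\alpha|+1)}|\psi|$ for
$a-\omega^{-1}\le r\le a_+$. The radial coefficients of $\psi$ extend holomorphically
to $|r-35|<20$, where they are bounded by $\e^{C\omega}|\psi|$.
\item[(b)] If $\psi\in\Q_1$, then $|\psi|\le C\|\gamma\psi\|$. Moreover, the values of
$\psi$ and $\nabla\psi$ at $r=a'$, and the $\X$-norm of $\psi$ on
$\{|\log r|\ge\log a'\}$, are at most $\e^{-c\omega}|\psi|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The coefficient in \eqref{eq_ODE} is holomorphic and $O(\omega^2)$ in the disc. So (a)
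follows from Gronwall's lemma and from Cauchy estimates at the scale $\omega^{-1}$. In
case (b), each function $w$ is even or odd, decays at infinity, and satisfies
$w''/w\ge\omega^2/25$ for $\tau\ge\log30$. Hence
$|w(\tau)|\le|w(\log a)|\,\e^{-(|\tau|-\log a)\omega/5}$ for $|\tau|\ge\log a$, which
implies the claims.
\end{proof}

The next lemma provides a single scalar pattern which couples $\Q_1$ to all the low
multipoles of type $\flat$, in both polarisations. We write $P$ for the orthogonal
projection on the tangential fields of degree $\le N/20$.

\begin{Lemma}[Grating]\label{lem_grating}
There is a real spherical polynomial $g$ of degree $\le N$, with $|g|\le1$,
$g(-x)=-g(x)$ and $g\circ R=g$, with the following property. For each tangential field
$f=Pf$ of type $\flat$, there exists $\psi\in\Q_1$ such that $P(g\gamma\psi)=f$ and
$|\psi|\le\omega^C\|f\|$.
\end{Lemma}

\begin{proof}
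For $i=1,2,3$, take an odd integer $l_i$ with $|l_i-(i+1)N/5|\le1$. Let $\mathcal Y_i$
be the space of real $R$-invariant functions on $\Sph$ with harmonics of degrees $l_i$
and $l_i\pm2$.

Let $x\in\Sph$ satisfy $x_3^2(1-x_3^2)\ge\omega^{-6}$. Laplace's integral formula for
the Legendre polynomials gives $|P_l(s)|\le1-(1-s^2)/2$ for $l\ge2$. So the function
$Y(y):=P_{l_i}(x\cdot y)+P_{l_i}(Rx\cdot y)$ satisfies $Y(x)\ge\omega^{-6}$. Its
products with $1$, $y_1^2+y_2^2$ and $(x_1y_1+x_2y_2)(x_1y_2-x_2y_1)$ belong to
$\mathcal Y_i$. They show that the map sending $u\in\mathcal Y_i$ to its jet
$\big(u(x),\nabla u(x)\big)\in\R^3$ has a right inverse of norm $\le\omega^C$.

Now take independent standard Gaussian vectors $g_i\in\mathcal Y_i$. By what precedes,
at each such $x$ the determinant of the three jets has modulus $\ge\omega^{-C}$ with
probability $\ge1-\omega^{-4}$. By Fubini's theorem, we can fix $g_1,g_2,g_3$, of norm
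$\le\omega^C$, such that this bound holds outside a set of area $O(\omega^{-3})$. If
$f=Pf$, then $\|f\|_\infty\le CN\|f\|$, so this set carries at most half of $\|f\|^2$.
Since $\curl_{\Sph}(g_if)=g_i\curl_{\Sph}f+\nabla g_i\wedge f$, inverting the matrix of
jets gives
$$
\|f\|^2\le\omega^C\sum_i\|\curl_{\Sph}(g_if)\|^2=\omega^C\|\curl_{\Sph}(gf)\|^2,
\qquad g:=g_1+g_2+g_3.
$$
The equality holds because the three terms have disjoint sets of degrees. We divide $g$
by a power of $\omega$ to get $|g|\le1$.

If $f$ is of type $\flat$, then the component of $gf$ along the fields $X_{lm}$ has
degrees in $[N/4,N]$ and the symmetries of $\Q_0$. So it belongs to $\gamma\Q_1$, and
we have just shown that its norm is $\ge\omega^{-C}\|f\|$. This is a lower bound for
the adjoint of the map $\gamma\Q_1\ni\phi\mapsto P(g\phi)$, and the claim follows with
Lemma \ref{lem_modes}(b).
\end{proof}

The grating is the function $v_1:=d^{-1}\chi\big((r-a)/d\big)g(\widehat x)$, with a
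fixed real $\chi\in C^\infty_{\rm c}(0,1)$ of integral $1$. Since $g$ is odd, Lemma
\ref{lem_lens}(a) gives
\begin{equation}\label{eq_parity}
\langle v_1\psi,\psi'\rangle=0,\qquad\psi,\psi'\in\Q.
\end{equation}
If $E\in\X$, the tangential coefficients of $rE$ of degree $\le2N$ are $H^1$ functions
of $r\in[30,40]$, with norm $\le\omega^C\|E\|_\X$. Hence, for $\psi\in\Q$,
\begin{equation}\label{eq_thin}
\|v_1\psi\|_*\le\omega^C|\psi|,\qquad
\big|\langle v_1\psi,E\rangle-(g\gamma\psi,\gamma E)\big|
\le\omega^Cd^{1/2}|\psi|\,\|E\|_\X.
\end{equation}

The grating also excites evanescent multipoles, which act back on $\Q$. To describe
this effect, fix $\zeta_0\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,40^{-2}]$
and to $1$ on $[25^{-2},\infty)$. Let $\zeta$ be the operator multiplying tangential
fields of degree $l$ by $\zeta_0(\lambda/\omega^2)$. Thus $\zeta=0$ for $l\le N/50$ and
$\zeta=1$ for $l>N/20$.

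\begin{Lemma}[Evanescent multipoles]\label{lem_evan}
There is a real symmetric differential operator $\mathcal D$ of order $\le n$ on
tangential fields, with coefficients bounded by $K$, such that for each tangential
field $f$ of type $\flat$ and degree $\le2N$:
\begin{enumerate}
\item[(a)] $\|\gamma G\gamma^*\zeta f-\mathcal Df\|=O(\omega^{-\infty})\|f\|$,
\item[(b)] $G\gamma^*\zeta f$ is within $\e^{-c\omega}\|f\|$ in $\X$ of a field
supported in $\{20\le r\le a'\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to consider one multipole. Let $\xi=\lambda/\omega^2$ vary in a small
fixed complex neighbourhood of $[40^{-2},5]$. By the Liouville-Green approximation,
\eqref{eq_ODE} has solutions $y_\pm$ on $[20,a']$, holomorphic in $\xi$ and real for
real $\xi$, with $y_\pm'/y_\pm=\mp\omega(\xi r^{-2}-\es)^{1/2}+O(1)$. Glue multiples of
$y_-$ on $r<a$ and of $y_+$ on $r>a$, with $e$ continuous and with the jump of $h$
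prescribed by the source $\gamma^*f$. The resulting field has trace $\Gamma(\xi)f$,
where $\Gamma$ depends on the polarisation, is holomorphic, and is bounded by
$\omega^C$. Cutting this field off near $r=20$ and $r=a'$ produces an error
$O(\e^{-c\omega})$ in the equation. Since $G\LL=1$ on fields of type $\flat$, we obtain
(b), and also (a) with $\zeta_0\Gamma$ in place of $\mathcal D$.

By Jackson's theorem, $\zeta_0\Gamma$ is within $O(\omega^Cn^{-\infty})$ on $[0,5]$ of
a real polynomial of degree $\le n/2$ without constant term. The coexact and the exact
part of the Hodge Laplacian of $\Sph$ each act as $\lambda$ on one polarisation and as
$0$ on the other. Substituting them for $\lambda$ in the two polynomials and adding the
results, we get $\mathcal D$.
\end{proof}

The detuning caused by the grating is, up to a factor $t^2$, the symmetric form
\begin{equation}\label{eq_T}
\T(\psi,\psi'):=\omega^2\big(\mathcal Dg\gamma\psi,g\gamma\psi'\big),
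\qquad\psi,\psi'\in\Q.
\end{equation}

\subsection{Cancellation of the detuning}

We now construct grains whose effect on $\Q_1\times\Q_0$ is $-\T$. We use twice the
following fact. If $B$ is an integer matrix of size $\le n^C$ with entries bounded by
$K$, then
\begin{equation}\label{eq_integer}
\dist(u,\ker B)\le K|Bu|\quad\text{for all $u$.}
\end{equation}
Indeed, the product of the nonzero eigenvalues of $B^{\rm T}B$ is a positive integer.

We start with an electrostatic model of one grain. For a unit vector $\nu$, let
$\mathscr H_\nu$ be the space of real $3\times3$ matrix polynomials $\Phi(z)$ on
$\R^3$, of degree $\le n$, such that
\begin{equation}\label{eq_H}
\Phi(-z)=\Phi(z)^{\rm T},\qquad\Delta\Phi=0,\qquad
\sum_i\partial_i\Phi_{ij}=0,\qquad\sum_i\nu_i\Phi_{ij}=0.
\end{equation}
It contains the line $\mathscr K_\nu$ spanned by the matrix of
$u\mapsto(\nu\cdot z)\,\nu\times u$. For $b\in C^\infty_{\rm c}(\R^3,\R)$ we set, in
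the sense of distributions,
$$
q_b(\Phi):=\iint b(\xi)b(\eta)\,W_\Phi(\xi-\eta)\,\mathrm d\xi\,\mathrm d\eta,
\qquad W_\Phi(z):=\sum_{i,j}\Phi_{ij}(z)\,\partial_i\partial_j\frac1{4\pi|z|}.
$$
The absence of absolute values around $q_{b_i}$ in the next lemma is essential.

\begin{Lemma}[Static grains]\label{lem_static}
There exist at most $K$ real functions $b_1,b_2,\ldots\in C^\infty_{\rm c}(|z|<1)$,
with $\|b_i\|_{C^n}\le K$ and orthogonal to the polynomials of degree $<150n$, such
that for all $\nu$ and all $\Phi\in\mathscr H_\nu$
$$
\dist(\Phi,\mathscr K_\nu)
\le K\max\big\{|\tr\Phi(0)|,\,q_{b_1}(\Phi),\,q_{b_2}(\Phi),\dots\big\}.
$$
\end{Lemma}

\begin{proof}
All the usual norms on polynomials of degree $\le Cn$ are equivalent up to factors $K$.
Set $D:=\dist(\Phi,\mathscr K_\nu)$, and note that $W_\Phi=0$ if
$\Phi\in\mathscr K_\nu$.

(i) Conversely, let $\nu=(0,0,1)$ and assume that $W_\Phi=0$ away from the origin, that
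is, $3\,z\cdot\Phi z=|z|^2\tr\Phi$. By \eqref{eq_H}, $\Phi$ is a $2\times2$ block whose
rows and columns are divergence-free. So its antisymmetric part depends only on $z_3$.
Being odd and harmonic, this part belongs to $\mathscr K_\nu$.

Let $S$ be the homogeneous component of degree $k$ of the symmetric part. Applying
$\Delta$ to $3\,z\cdot Sz=|z|^2\tr S$ gives $6\tr S=(6+4k)\tr S$. Hence $\tr S=0$ if
$k\ge1$, and for $k=0$ this follows by taking $z=\nu$. Since $S$ is divergence-free,
$S_{11}-iS_{12}$ is then holomorphic in $z_1+iz_2$, and
$$
\re\big((z_1+iz_2)^2(S_{11}-iS_{12})\big)=z\cdot Sz=0.
$$
Therefore $S=0$ and $\Phi\in\mathscr K_\nu$.

(ii) Let $s:=150n$. The operator $\partial_1$ is injective on the functions
$u(z)|z|^{-j}$ with $u$ a polynomial and $j$ odd. Moreover,
$4\pi|z|^{4s+5}\partial_1^{2s}W_\Phi$ is a polynomial whose coefficients are integer
combinations of those of $\Phi$, with weights bounded by $K$. So (i) and
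\eqref{eq_integer} give
$$
D\le K\sup_{z\in B_0}|\partial_1^{2s}W_\Phi(z)|,
\qquad B_0:=\{|z-(\tfrac12,0,0)|\le\tfrac18\}.
$$
Let $\varphi$ be a radial Gevrey mollifier of radius $\delta<1/8$, and set
$b^\pm_z:=\partial_1^s\big(\varphi(\cdot-z)\pm\varphi\big)$ for $z\in B_0$. Since
$W_\Phi$ is even,
$$
q_{b_z^+}(\Phi)-q_{b_z^-}(\Phi)=4\,\partial_1^{2s}W_\Phi(z)+O(\delta KD).
$$
We fix $\delta=\exp(-n^C)$ small enough to absorb the error. Let $\mathscr B$ be the
set of the functions $b^\pm_z\circ O$ with $z\in B_0$ and $O\in\mathrm O(3)$. They have
the required moments and norms, and $D\le K\sup_{b\in\mathscr B}|q_b(\Phi)|$ for every
$\nu$.

(iii) It remains to remove the absolute value. For $b\in\mathscr B$, the mean of
$q_{b\circ O}(\Phi)$ over $\mathrm O(3)$ is $q_b(\overline\Phi)$, where
$\overline\Phi(z)$ is the mean of $O\Phi(O^{\rm T}z)O^{\rm T}$. The harmonic
$\mathrm O(3)$-equivariant matrix polynomials are spanned by the identity and by
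$3zz^{\rm T}-|z|^2$, and the latter is not divergence-free. So $\overline\Phi$ is the
scalar $\frac13\tr\Phi(0)$, and
$$
\int|q_{b\circ O}(\Phi)|\,\mathrm dO
\le2\max\Big\{0,\sup_{b'\in\mathscr B}q_{b'}(\Phi)\Big\}+K|\tr\Phi(0)|.
$$
The function $O\mapsto q_{b\circ O}(\Phi)$ is a polynomial of degree $\le n+2$. Such
polynomials form a translation invariant space of dimension $\le n^C$ on the group, so
their supremum is at most $n^C$ times their $L^1$ norm. This proves the inequality with
a supremum over $\mathscr B$. Finally, $q_b(\Phi)$ is Lipschitz in $(z,O)$ with
constant $KD$, so $\mathscr B$ can be replaced by a net with at most $K$ elements.
\end{proof}

\begin{Proposition}[Corrector]\label{prop_corrector}
There exist real $R$-invariant functions $v_2,v_3\in C^\infty_{\rm c}(a+d<r<a_+)$, with
$\|v_2\|_{C^A}\le d^{-n}$ and $\|v_3\|_{C^A}\le d^{-2n}$, such that:
\begin{enumerate}
\item[(a)] if $\psi,\psi'\in\Q$ and if $f\in\X^*$ vanishes in $\{a+d<r<a_+\}$, then
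$$
|\langle v_2\psi,\psi'\rangle|\le t^3|\psi|\,|\psi'|
\quad\text{and}\quad
|\langle v_2\psi,Gf\rangle|\le t^3|\psi|\,\|f\|_*,
$$
\item[(b)] if $\psi\in\Q_1$ and $\psi'\in\Q_0$, then
$$
\big|\T(\psi,\psi')+\omega^2\langle v_2\psi,Gv_2\psi'\rangle
+\langle v_3\psi,\psi'\rangle\big|\le d^{1/3}|\psi|\,|\psi'|.
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) \emph{The grains.} Add to the list of Lemma \ref{lem_static} a fixed real bump
function $b_0$ of integral $1$. Label the points of $\sqrt d\,\Z^3$ cyclically by the
indices of this list, according to their first coordinate. Let $x_\iota$ be the points
with $a+\sqrt d\le r\le a'$ and $x_3\ge\sqrt d$, let $i(\iota)$ be their labels, and
set $u_\iota:=b_{i(\iota)}\big((\cdot-x_\iota)/d\big)$. Each point of the upper half of
$Z:=\{a\le r\le a'\}$ is within $d^{1/3}$ of points $x_\iota$ of every label.

Let $\mathscr F$ be the real span of the matrix kernels
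$$
F(x,y)=\tfrac12\big(\psi(x)\psi'(y)^{\rm T}+\psi'(x)\psi(y)^{\rm T}\big),
\qquad\psi\in\Q_1,~\psi'\in\Q_0\text{ real.}
$$
We give it the norm whose unit ball is the convex hull of these kernels for
$|\psi|,|\psi'|\le1$. The symmetric forms $\T$ and
$$
\mathcal P_\iota(\psi,\psi'):=\begin{cases}
d^{-3}\langle u_\iota\psi,\psi'\rangle&\text{if $i(\iota)=0$,}\\
d^{-3}\es(x_\iota)\,\omega^2\langle u_\iota\psi,Gu_\iota\psi'\rangle
&\text{if $i(\iota)\ge1$,}
\end{cases}
$$
define linear functionals on $\mathscr F$. Let $\Xi(F)$ be the maximum of the numbers
$|\mathcal P_\iota(F)|$ with $i(\iota)=0$ and $\mathcal P_\iota(F)$ with
$i(\iota)\ge1$. We shall prove that
\begin{equation}\label{eq_dual}
|\T(F)|\le d^{-n-1}\,\Xi(F)+d^{1/2}\|F\|,\qquad F\in\mathscr F.
\end{equation}

(ii) \emph{Blow-up of $F$.} Set
$$
F_\alpha(x):=\frac{d^{|\alpha|}}{\alpha!}(\partial_x^\alpha F)(x,x),\quad
\Phi_x(z):=\sum_{|\alpha|\le n}F_\alpha(x)z^\alpha,\quad
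\mathfrak m:=\max_{|\alpha|\le n}\sup_Z|F_\alpha|.
$$
We write $\mathfrak e$ for any quantity bounded by
$K\big(d^{1/3}\mathfrak m+d^{n+1}\|F\|\big)$.

On each sphere, $F_\alpha$ is a polynomial of degree $\le3N$. By Lemma
\ref{lem_modes}(a), as a function of $r$ it is within $\e^{-\omega}\|F\|$ of a
polynomial of degree $C\omega$ on the disc $|r-35|<10$. So, by the inequalities of
Bernstein and Markov, its derivatives of order $\le9$ are bounded by
$\omega^C(\mathfrak m+\e^{-\omega}\|F\|)$ on the $d$-neighbourhood of $Z$. With
Taylor's formula, we get for $x,x'\in Z$ with $|x-x'|\le d^{1/3}$
\begin{equation}\label{eq_blowup}
F(x'+d\xi,x'+d\eta)=\Phi_x(\xi-\eta)+\mathfrak e
\quad\text{in $C^8(|\xi|,|\eta|\le1)$.}
\end{equation}
Together with \eqref{eq_TE} and $F(y,x)=F(x,y)^{\rm T}$, this shows that $\Phi_x$
satisfies the conditions \eqref{eq_H} for $\nu=\widehat x$ up to errors $\mathfrak e$.
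By \eqref{eq_integer}, $\dist(\Phi_x,\mathscr H_{\widehat x})=\mathfrak e$.

(iii) \emph{Blow-up of $G$.} Let $f\in L^2$ be supported in the ball $B(x_\iota,d)$,
with Helmholtz decomposition $f=\nabla\phi+\curl\Psi$ in $\R^3$. Sobolev's inequality
gives $\|\phi\|_2+\|\Psi\|_2\le C\|f\|_{6/5}\le Cd\|f\|_2$. Let $\chi_\iota$ be a
cutoff at the scale $\sqrt d$, equal to $1$ on the ball, and set
$U:=\nabla(\chi_\iota\phi)/\es(x_\iota)$. Then
$$
f=\es U+\curl(\chi_\iota\Psi)+O_{L^2}\big(\sqrt d\,\|f\|_2\big),
\quad\text{so that}\quad\|f-\es U\|_*\le C\sqrt d\,\|f\|_2.
$$
Since $\curl U=0$, we have $\omega^2G(\es U)=-U$. Hence, as an operator on
$L^2\big(B(x_\iota,d)\big)$, $\es(x_\iota)\omega^2G$ differs by at most
$\omega^C\sqrt d$ from the convolution with $\partial_i\partial_j(4\pi|z|)^{-1}$. The
trace norm of a kernel supported in the product of two unit balls is controlled by its
$C^8$ norm. So \eqref{eq_blowup} gives, for $x\in Z$ with $|x-x_\iota|\le d^{1/3}$,
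$$
\mathcal P_\iota(F)=\begin{cases}
\tr\Phi_x(0)+\mathfrak e&\text{if $i(\iota)=0$,}\\
q_{b_{i(\iota)}}(\Phi_x)+\mathfrak e&\text{if $i(\iota)\ge1$.}
\end{cases}
$$
Lemma \ref{lem_static} now implies that
\begin{equation}\label{eq_dist}
\dist(\Phi_x,\mathscr K_{\widehat x})\le\mathfrak e'
:=K\big(\Xi(F)+d^{1/3}\mathfrak m+d^{n+1}\|F\|\big)
\end{equation}
on the upper half of $Z$, and by reflection on all of $Z$.

(iv) \emph{The missing coefficient.} The bound \eqref{eq_dist} controls all the
coefficients of $\Phi_x$, except the radial one of order one. To estimate it, consider
for each matrix entry the vector field
$$
\mathbf j(x):=d\,\big((\nabla_x-\nabla_y)F\big)(x,x)
=2\nabla_z\Phi_x(0)-d\,\nabla F_0(x).
$$
It is divergence-free by \eqref{eq_TE}, and $d\,\nabla F_0=\mathfrak e$. Its tangential
part is a spherical polynomial of degree $\le4N$ bounded by $K\mathfrak e'$, so the
surface divergence of this part is also bounded by $K\mathfrak e'$. At $r=a'$ we have
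$|\mathbf j|\le\e^{-c\omega}\|F\|$, by Lemma \ref{lem_modes}(b). Integrating
$\dv\mathbf j=0$ along the radii, we get $|\mathbf j|\le K\mathfrak e'$ on $Z$.

Therefore $\mathfrak m\le K\mathfrak e'$. The term $d^{1/3}\mathfrak m$ can be
absorbed, and we obtain $\mathfrak m\le K\big(\Xi(F)+d^{n+1}\|F\|\big)$. On the other
hand, \eqref{eq_T} gives $|\T(F)|\le Kd^{-n}\mathfrak m$. This proves \eqref{eq_dual}.

(v) \emph{Conclusion.} By \eqref{eq_dual} and the Hahn-Banach theorem, there are real
weights $w_\iota$, nonnegative for $i(\iota)\ge1$, such that
$\sum|w_\iota|\le d^{-n-1}$ and
$\big|\T(F)+\sum w_\iota\mathcal P_\iota(F)\big|\le d^{1/2}\|F\|$ on $\mathscr F$. Set
$$
v_2:=\sum_{i(\iota)\ge1}\Big(\frac{w_\iota\es(x_\iota)}{2d^3}\Big)^{1/2}
(u_\iota+u_\iota\circ R),\qquad
v_3:=\sum_{i(\iota)=0}\frac{w_\iota}{2d^3}\,(u_\iota+u_\iota\circ R).
$$
The supports are disjoint, and the $C^A$ bounds follow.

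Let $i(\iota)\ge1$, and let $f\in\X^*$ vanish in $B(x_\iota,\sqrt d/2)$. In this ball
$U:=Gf$ satisfies $\LL U=\es\psi''$, with $\psi''\in\Q$ and
$\|\psi''\|_\X\le\omega^C\|f\|_*$. So $\dv(\es U)=0$ there, and $U$ solves a system with
principal part $\Delta$ and analytic coefficients. By Cauchy estimates at the scale
$\sqrt d$, the derivatives of $\psi\cdot U$ of order $150n$ are at most
$Kd^{-75n-1}|\psi|\,\|f\|_*$ on the support of $u_\iota$. The vanishing moments of
$u_\iota$ then give
$$
|\langle u_\iota\psi,Gf\rangle|\le d^{75n}|\psi|\,\|f\|_*,
\quad\text{and likewise}\quad
|\langle u_\iota\psi,\psi'\rangle|\le d^{75n}|\psi|\,|\psi'|.
$$
There are at most $d^{-2}$ grains, with amplitudes at most $d^{-n}$, so (a) follows.
The same bound shows that pairs of distinct grains contribute at most
$t^3|\psi|\,|\psi'|$ to $\omega^2\langle v_2\psi,Gv_2\psi'\rangle$. By reflection
symmetry, the remaining terms and $\langle v_3\psi,\psi'\rangle$ add up to
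$\sum w_\iota\mathcal P_\iota(\psi,\psi')$. This gives (b), first for real fields and
then by bilinearity.
\end{proof}

\subsection{Flux through the mirror}

In the next theorem, the source $J$ stands for everything outside the exact part of the
lens, including mirrors built for other frequencies.

\begin{Theorem}[Resonant mirror]\label{thm_mirror}
There exist real $R$-invariant functions $v,\beta\in C^\infty_{\rm c}(a_-<r<45)$, with
$\beta\ge0$ and $\|v\|_{C^A}+\|\beta\|_{C^A}\le\omega^{-1}$, with the following
property. Let $\theta\in[0,1]$ and $E\in\X$ with $\sR E=-E$, and suppose that
$$
J:=\LL E-\omega^2(v+\theta\beta)E
$$
vanishes in $\{1/a_+<r<a_+\}$. Then the flux through the unit sphere of the component
$E^\flat$ of type $\flat$ satisfies
$$
|\Flux(E^\flat)|\le\omega^{C-A}\Big(\|J\|_*^2+\int\beta\,|E|^2\Big).
$$
\end{Theorem}

\begin{proof}
Set $v:=t(v_1+v_2)+t^2v_3$, so that $\|v\|_{C^A}\le t^{9/10}$. Let $\beta$ be
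$t^2\omega^{-2A}$ times a radial cutoff supported in $(a,45)$ and equal to $1$ on
$[a+d,a_+]$. By homogeneity, we can assume that $\|J\|_*^2+\int\beta|E|^2\le1$.

(i) \emph{Expansion of $E$.} By Lemma \ref{lem_lens}, there is $\psi'\in\Q_0$ such that
\begin{equation}\label{eq_Born}
E=\psi'+G\big(\omega^2(v+\theta\beta)E+J\big).
\end{equation}
Since $\|\beta E\|_2\le t$, this gives
$\|E-\psi'\|_\X\le\omega^C(t^{9/10}|\psi'|+1)$. By Lemma \ref{lem_modes}(a), the thin
layer $\{a<r<a+d\}$ carries a negligible part of $|\psi'|$. Hence
$|\psi'|\le2\omega^At^{-1}+C\|E-\psi'\|_\X$, and therefore
$$
|\psi'|\le3\omega^At^{-1},\qquad\|E-\psi'\|_\X\le t^{-1/8}.
$$
Inserting these bounds in \eqref{eq_Born}, we obtain
\begin{equation}\label{eq_expansion}
E=\psi'+U+t\omega^2G(v_2\psi')+O_\X(t^{3/4}),\qquad U:=G(t\omega^2v_1\psi'+J),
\end{equation}
and $\|U\|_\X\le\omega^{A+C}$ by \eqref{eq_thin}.

(ii) \emph{The constraint imposed by the resonance.} Let $\psi\in\Q_1$ with
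$|\psi|\le1$. Then $\langle\LL E,\psi\rangle=0$. By Lemma \ref{lem_modes}(b), we have
$|\langle J,\psi\rangle|\le\e^{-c\omega}$ and
$|\langle\beta E,\psi\rangle|\le Ct\omega^{-A}$. Consequently
$$
t^{-1}\langle v\psi,E\rangle=O(\omega^{-A}).
$$
We substitute \eqref{eq_expansion} in the left-hand side. The term
$\langle v_1\psi,\psi'\rangle$ vanishes by \eqref{eq_parity}. The terms
$\langle v_2\psi,\psi'+U\rangle$ and $t\omega^2\langle v_1\psi,Gv_2\psi'\rangle$ are
$O(t)$ by Proposition \ref{prop_corrector}(a). The term
$t\langle v_3\psi,E-\psi'\rangle$ and the contribution of the remainder are
$O(t^{1/2})$. What is left is
$$
\langle v_1\psi,U\rangle
+t\big(\omega^2\langle v_2\psi,Gv_2\psi'\rangle+\langle v_3\psi,\psi'\rangle\big)
=O(\omega^{-A}).
$$
By \eqref{eq_thin} and Proposition \ref{prop_corrector}(b), this means that
$(g\gamma\psi,\gamma U)=t\,\T(\psi,\psi')+O(\omega^{-A})$.

On the other hand, $g\gamma\psi$ is of type $\flat$. So Lemma \ref{lem_evan} and
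\eqref{eq_thin} give
$$
(\zeta g\gamma\psi,\gamma U)
=\big\langle t\omega^2v_1\psi'+J,\,G\gamma^*\zeta g\gamma\psi\big\rangle
=t\,\T(\psi,\psi')+O(\omega^{-A}).
$$
The detuning cancels in the difference, and we are left with
$$
\big((1-\zeta)g\gamma\psi,\gamma U\big)=O(\omega^{-A}).
$$

Let $f$ be a tangential field of type $\flat$ and degree $\le N/50$, with $\|f\|=1$.
The mode $\psi$ of Lemma \ref{lem_grating} satisfies $(1-\zeta)g\gamma\psi=f$, so
$|(f,\gamma U)|\le\omega^{C-A}$. Moreover $(f,\gamma\psi')=0$ by parity, and the third
term of \eqref{eq_expansion} contributes $O(t)$ by Proposition
\ref{prop_corrector}(a). We conclude that
\begin{equation}\label{eq_mirror}
|e(a)|\le\omega^{C-A}\quad\text{for each multipole of $E^\flat$ of degree $\le N/50$.}
\end{equation}

(iii) \emph{The flux.} The field $E^\flat$ solves $\LL E^\flat=0$ in $\{1/a_+<r<a\}$.
By \eqref{eq_Born}, it is the sum of a field generated by sources in $\{r\le1/a_+\}$
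and a field generated by sources in $\{r\ge a\}$. Consider a multipole of degree
$\le N/50$. The first field has norm $\le\omega^C$ in $\X$, so its coefficients $e(a)$
and $h(a)$ are at most $\omega^C$. By \eqref{eq_mirror}, the second field also has
$|e(a)|\le\omega^C$, and thus $|h(a)|\le\omega^C$ by Lemma \ref{lem_radius}. So
$E^\flat$ has $|h(a)|\le\omega^C$, and \eqref{eq_mirror} shows that these multipoles
carry a total flux of at most $\omega^{C-A}$.

A multipole of degree $l>N/50$ is evanescent on $[15,30]$ by \eqref{eq_forbidden}.
Expanding it in two real solutions which decay away from the two ends of this interval,
we see that its flux is at most $\e^{-cl}$ times its squared $\X$-norm. Since
$\|E^\flat\|_\X\le\|E-\psi'\|_\X\le t^{-1/8}$, these multipoles contribute
$O(\omega^{-\infty})$.
\end{proof}

\section{Spectral gaps}\label{sec_gaps}

One mirror stops half of the waves. We stop the other half at the opposite end of the
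neck.

\begin{Theorem}[A gap at any large frequency]\label{thm_step}
Let $\eps$ be admissible and $A\in\N$. For each large enough $\omega>0$ there is an
admissible $\eps'$, equal to $\eps$ outside the lenses, such that
$$
\omega\notin\sigma(M_{\eps'})\quad\text{and}\quad
\|\eps'-\eps\|_{C^A}\le{\rm Const.}\,\omega^{-1}.
$$
\end{Theorem}

\begin{proof}
We can assume that $A$ is large. Let $\rho$ and $c_j$ be as in Definition
\ref{def_adm}, and fix $30<a_-<a_+<\rho$. Choose integers $N_j$, with opposite parities
at the two ends of each neck, such that $c_j':=\omega_{N_j}/\omega=c_j+O(\omega^{-1})$.
Let $v^{(j)}$ and $\beta^{(j)}$ be given by Theorem \ref{thm_mirror} for $N=N_j$.

Take radial functions $\chi_0,\chi_1\in C^\infty_{\rm c}(1/50<r<50)$ with values in
$[0,1]$, such that $\chi_0=1$ on $[1/40,40]$, $\chi_1=0$ on $[1/a_+,a_+]$ and
$\chi_1=1$ on $[1/49,1/\rho]\cup[\rho,49]$. In the $j$-th lens, set
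$$
b:=c_j'^2\beta^{(j)}+\omega^{-1}\chi_1,\qquad
\eps_\theta:=\eps+(c_j'^2-c_j^2)\chi_0\,\es+c_j'^2v^{(j)}+\theta b.
$$
Outside the lenses, set $b:=0$ and $\eps_\theta:=\eps$. For $\theta\in[0,1]$, the
function $\eps_\theta$ is admissible, with $a_-$ in place of $\rho$, and it is within
$O(\omega^{-1})$ of $\eps$ in $C^A$. By Proposition \ref{prop_flux}, it is enough to
verify \eqref{eq_small_flux}.

So let $(E,H)$ be a Bloch wave of frequency $\omega$ for $\eps_\theta$. In the $j$-th
lens, extend $E$ to the full shell by $\sR E=-E$ and $\eps_\theta$ by reflection.
Because of the boundary condition, the extension solves
$\curl\curl E=\omega^2\eps_\theta E$ weakly. Multiply it by a radial cutoff equal to
$1$ on $[1/45,45]$ and supported in $(1/48,48)$. The resulting field satisfies the
assumptions of Theorem \ref{thm_mirror}. Its source $J$ comes from the cutoff and from
the coefficient $\eps_\theta-c_j'^2\big(\es+v^{(j)}+\theta\beta^{(j)}\big)$, which is
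bounded by ${\rm Const.}\,\chi_1$ on the support of the cutoff. With Caccioppoli's
inequality, we get $\|J\|_*^2\le{\rm Const.}\,\omega^4\int\chi_1|E|^2$. Hence the flux
of $E^\flat$ through the hemisphere $\{r=1\}$ is at most
$\omega^{C-A}\int_{\Omega_\sharp}b\,|E|^2$.

In a junction, split the wave into its even and odd parts under the half-turn. Each
part solves the Maxwell equations with the boundary condition, so it carries the same
flux through the two hemispheres bounding the junction. The total flux is the sum of
the fluxes of the two parts. Since the half-turn acts as $\sI\sR$, the component
$E^\flat$ in the $j$-th lens is the part of parity $(-1)^{N_j+1}$. By the choice of the
$N_j$, each of the two parts is of type $\flat$ at one of the two ends. So the flux of
the Poynting vector $\re(E\times\overline H)$ through each neck is at most
$\omega^{C-A}\int_{\Omega_\sharp}b\,|E|^2$.

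Finally, the Poynting vector is periodic, divergence-free and tangent to
$\partial\Omega$. So each component of its integral over $\Omega_\sharp$ is $p$ times
its flux through the corresponding neck. This gives \eqref{eq_small_flux} as soon as
$A\ge C+5$.
\end{proof}

\begin{Theorem}[Infinitely many gaps]\label{thm_main}
Let $\eps_0$ be admissible, and let $\mathscr W\subset(0,\infty)$ be unbounded. Each
$C^\infty$ neighbourhood of $\eps_0$ contains a periodic permittivity $\eps$, equal to
$\eps_0$ outside the lenses, such that $\mathscr W\setminus\sigma(M_\eps)$ is
unbounded. In particular, $M_\eps$ has infinitely many complete gaps.
\end{Theorem}

\begin{proof}
For fixed $\omega$, the condition $\omega\notin\sigma(M_\eps)$ is open in $\eps$ for
the uniform norm. Indeed, it means that
$\big(\begin{smallmatrix}-\omega\eps&i\curl\\-i\curl&-\omega\end{smallmatrix}\big)$
has a bounded inverse.

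We can assume that the neighbourhood contains all periodic smooth $\eps$ with
$\|\eps-\eps_0\|_{C^A}\le\delta_0$, where $0<\delta_0<\frac12\min\eps_0$. Using Theorem
\ref{thm_step}, we choose inductively for $j\ge1$ an admissible $\eps_j$, a frequency
$\omega^{(j)}\in\mathscr W$ with $\omega^{(j)}\ge j$, and a number
$\delta_j\in(0,\delta_{j-1}/2]$ such that
$$
\|\eps_j-\eps_{j-1}\|_{C^{A+j}}\le\delta_{j-1}/2,\qquad
\omega^{(j)}\notin\sigma(M_\eps)\quad\text{if $\|\eps-\eps_j\|_\infty\le\delta_j$.}
$$
The sequence $(\eps_j)$ converges in $C^\infty$, and its limit $\eps$ satisfies
$\|\eps-\eps_j\|_{C^A}\le\delta_j$ for all $j\ge0$. So no $\omega^{(j)}$ belongs to
$\sigma(M_\eps)$. Since $\sigma(M_\eps)$ is unbounded from above, these frequencies lie
in infinitely many distinct gaps.
\end{proof}

\begin{Remark}\label{rem_final}
The volume fraction of the conductor tends to $0$ as $p\to\infty$. Its role is
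topological. Disjoint spheres cannot divide $\R^3$ into bounded cells, whereas
hemispheres resting on conducting walls do divide $\Omega$. In the whole space the
mirrors would have to intersect, and the resonant modes of one mirror would then meet
the earlier perturbations of another, which Theorem \ref{thm_mirror} does not allow. So
the method leaves open the Bethe-Sommerfeld property for a smooth scalar permittivity
on all of $\R^3$. It also gives no lower bound on the widths of the gaps, and it does
not apply to real-analytic media.
\end{Remark}

\end{document}
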